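\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SEP}{\operatorname{SEP}}
\newcommand{\STSP}{\operatorname{STSP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ex}{\mathbb{E}}

\title{Separating domino-parity, clique-tree and path inequalities is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finet and Drouin-Touchette recently proved that separating comb inequalities for the symmetric travelling salesman problem is NP-hard. They asked whether hardness extends to larger inequality families, and whether it persists at extreme points of the subtour elimination polytope. We answer both questions affirmatively. For every fixed $r$, it is NP-hard to distinguish points of the subtour elimination polytope that violate a comb inequality almost maximally from points that lie in its $r$th Chv\'atal closure and satisfy all bipartition and star inequalities. Separation is therefore strongly NP-hard for domino-parity, clique-tree, bipartition, path and star inequalities, and for the $\{0,\frac12\}$-cuts and Chv\'atal--Gomory cuts of the subtour relaxation. The reduction starts from the minimum distance problem for binary linear codes. A second reduction shows that deciding comb violation is NP-complete at half-integral extreme points whose support graph is nonplanar with maximum degree four.
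\end{abstract}

\section{Introduction}\label{sec:intro}

Exact algorithms for the symmetric travelling salesman problem (TSP) start from the subtour relaxation and repeatedly add valid inequalities that the current fractional solution violates. Finding such an inequality in a prescribed family is the \emph{separation problem} for that family. For the comb inequalities of Gr\"otschel and Padberg~\cite{GP}, its complexity was settled only recently. Finet and Drouin-Touchette~\cite[Theorem~1]{FD} proved that deciding whether a point of the subtour elimination polytope violates a comb inequality is NP-complete, even if the point is half-integral and its support graph is nonplanar with maximum degree four.

As they point out, this does not determine the complexity of any larger family, because a separation algorithm for that family may return an inequality that is not a comb. The distinction matters: passing to a superclass is how polynomial-time algorithms were obtained for planar support graphs~\cite{Letchford} and for simple combs~\cite{FLL}. They leave open the cases of domino-parity, clique-tree and path inequalities. They also ask about extreme points, which are the inputs returned by the simplex method on the subtour relaxation.

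In this paper, we settle these questions. A single reduction handles all three families, together with every inequality of bounded Chv\'atal rank. Its main difficulty lies in the negative instances, where many kinds of inequalities must be excluded at once. We exclude them by writing the fractional point as an average of points that are locally indistinguishable from tours. A separate reduction turns any half-integral point into an extreme point without changing whether a comb is violated.

Sections~\ref{sec:sep} and~\ref{sec:families} give definitions and earlier results. Section~\ref{sec:results} states the theorems and their corollaries, Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{The subtour elimination polytope and its closures}\label{sec:sep}

Let $(V,E)$ be the complete graph on $n$ vertices. We write $E(S)$ for the edges inside $S$, $E(A,B)$ for the edges between disjoint sets $A$ and $B$, $\delta(S)=E(S,V\setminus S)$, and $x(F)=\sum_{e\in F}x_e$. For $x$ satisfying the degree equations $x(\delta(\{v\}))=2$, put
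\[
 e_x(S)=\tfrac12\bigl(x(\delta(S))-2\bigr)=|S|-1-x(E(S)).
\]
The subtour elimination polytope $\SEP(n)$ consists of all $x\ge0$ that satisfy the degree equations and have $e_x(S)\ge0$ for every nonempty proper $S\subset V$. Such a set is \emph{tight} if $e_x(S)=0$. The integral points of $\SEP(n)$ are the tours, and their convex hull is $\STSP(n)$. The \emph{support graph} of $x$ consists of the edges of positive weight. We call edges of weight $1$ and $\frac12$ \emph{unit edges} and \emph{half edges}.

If $a$ is integral and $a\cdot x\ge\gamma$ is valid for a polytope $P$, then $a\cdot x\ge\lceil\gamma\rceil$ is a \emph{Chv\'atal--Gomory cut} of $P$. The points of $P$ satisfying all these cuts form its \emph{Chv\'atal closure}. Let $\SEP^{(0)}(n)=\SEP(n)$, and let $\SEP^{(r+1)}(n)$ be the Chv\'atal closure of $\SEP^{(r)}(n)$.

\subsection{Inequality families and exact separation}\label{sec:families}

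A set $H$ \emph{splits} $T$ if $T\cap H$ and $T\setminus H$ are both nonempty. A \emph{comb} $C$ has a handle $H$ and an odd number $s\ge3$ of pairwise disjoint teeth $T_1,\dots,T_s$, each split by $H$. The comb inequality is $\sigma_x(C)\ge0$, where
\[
 \sigma_x(C)=x(\delta(H))+\sum_{j=1}^s x(\delta(T_j))-3s-1 .
\]
Its \emph{violation} $-\sigma_x(C)$ is at most $1$ on $\SEP(n)$.

Combs have been generalized in two directions. The first stays within the first Chv\'atal closure. Every comb inequality is a domino-parity inequality, and every domino-parity inequality is a $\{0,\frac12\}$-cut, that is, a Chv\'atal--Gomory cut derived from the constraints of $\SEP(n)$ with multipliers $0$ and $\frac12$~\cite{CF,Letchford}. We need no other property of these families.

The second direction allows several handles. Take handles $H_i$ with weights $\alpha_i>0$ and pairwise disjoint teeth $T_j$ with weights $\beta_j>0$. Suppose each $H_i$ splits an odd number $s_i\ge3$ of teeth, and consider
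\begin{equation}\label{eq:multi}
 \sum_i\alpha_i\,x(\delta(H_i))+\sum_j\beta_j\,x(\delta(T_j))\ \ge\ \sum_i\alpha_i(s_i+1)+2\sum_j\beta_j .
\end{equation}
\begin{itemize}
\item In a \emph{bipartition inequality}~\cite{BC}, the handles are pairwise disjoint, no tooth lies inside a handle, and $\alpha_i=1$. If $T_j$ has a vertex outside all handles, then $\beta_j=1$. Otherwise $\beta_j=d_j/(d_j-1)$, where $d_j\ge2$ is the number of handles meeting $T_j$. Clique-tree inequalities~\cite{GPu} are a special case.
\item In a \emph{star inequality}~\cite{Fleischmann}, the handles form a chain under inclusion and every handle splits every tooth. Moreover, $\beta_j$ is at least the total weight of any set of handles having the same intersection with $T_j$. Path inequalities~\cite{CFN} are a special case.
\end{itemize}
Each of these four families contains the combs. Clique-tree inequalities have unbounded Chv\'atal rank~\cite{CCH}, so results about the closures do not cover them.

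Polynomial-time separation is known in restricted settings. Carr~\cite{Carr} treated bipartition inequalities with a fixed number of handles and teeth. Letchford~\cite{Letchford} treated domino-parity inequalities on planar support graphs, and Cook, Espinoza and Goycoolea~\cite{CEG} extended his method to a fixed number of handles. Caprara, Fischetti and Letchford~\cite{CFL} showed how to detect maximally violated $\{0,\frac12\}$-cuts on arbitrary support graphs. On the negative side, separating $\{0,\frac12\}$-cuts~\cite{CF} and Chv\'atal--Gomory cuts~\cite{Eisenbrand} is NP-hard when the linear system is part of the input. Those results do not apply to the fixed system defining $\SEP(n)$.

\section{Results}\label{sec:results}

\subsection{NP-hardness and proof outline}

\begin{theorem}\label{thm:gap}
Fix an integer $r\ge2$. Given $x^*\in\SEP(n)$, it is NP-hard under many-one reductions to distinguish the following cases.
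\begin{enumerate}[label=(\roman*)]
\item The point $x^*$ violates a comb inequality by at least $1-1/r$. Every tooth of this comb has two or four vertices, half of them in the handle.
\item The point $x^*$ lies in $\SEP^{(r)}(n)$ and satisfies every bipartition inequality and every star inequality.
\end{enumerate}
This holds even if the coordinates of $x^*$ have a common denominator of size $O(n)$ and the degree of its support graph is bounded by an absolute constant.
\end{theorem}

\begin{theorem}\label{thm:vertex}
Deciding whether an extreme point $x^*$ of $\SEP(n)$ violates a comb inequality is NP-complete, even if $x^*$ is half-integral and its support graph is nonplanar with maximum degree four. One may also require that $x^*$ be the unique optimal solution of the subtour relaxation for given edge costs in $\{1,2,3,4\}$.
\end{theorem}

To prove Theorem~\ref{thm:gap}, we encode a system of parity equations by an affine map from a cube into $\SEP(n)$ that sends solutions into $\STSP(n)$. Each sum of equations with odd right-hand side gives a comb, which is violated when the sum involves few variables. Suppose instead that every nonzero sum involves many variables. Then an inequality depending on few variables cannot detect the equations, while an inequality depending on many variables gains too little from rounding or parity to be violated. This proof does not use the hardness result of~\cite{FD}. Theorem~\ref{thm:vertex} does use it: we replace each vertex by a gadget whose tight constraints determine all nearby edge weights.

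Several ingredients have precedents. Our switch consists of two exclusive-or gadgets of the kind used in Hamiltonicity reductions~\cite{GJT}, and its role follows that of the ladder in~\cite{FD}. The connection between parity cuts and binary codes goes back to~\cite{CF}. The induction on Chv\'atal rank is modelled on~\cite{CCH}, and Lemma~\ref{lem:rho} is a fractional form of the parity arguments in~\cite{Letchford,CEG}. The twisted square in Section~\ref{sec:extreme} comes from the M\"obius ladders associated with crown inequalities~\cite{NR}.

\subsection{Corollaries and consequences}

\begin{corollary}\label{cor:families}
Let $\mathcal D$ be a family of inequalities containing all comb inequalities. Suppose that, for some fixed $r$, every member of $\mathcal D$ is valid for $\SEP^{(r)}(n)$ or is a bipartition or star inequality. Then deciding whether a point of $\SEP(n)$ violates a member of $\mathcal D$ is strongly NP-hard. This applies to domino-parity, clique-tree, bipartition, path and star inequalities, to $\{0,\frac12\}$-cuts, to Chv\'atal--Gomory cuts, and to any union of these families.
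\end{corollary}

\begin{proof}
We may assume $r\ge2$. Some member of $\mathcal D$ is violated in case (i) of Theorem~\ref{thm:gap}, and none is violated in case (ii).
\end{proof}

\begin{corollary}
For every fixed $r\ge1$, membership in $\SEP^{(r)}(n)$ is coNP-hard, and linear optimization over $\SEP^{(r)}(n)$ is NP-hard under Turing reductions.
\end{corollary}

\begin{proof}
The first claim follows from Corollary~\ref{cor:families}. A nonredundant Chv\'atal--Gomory cut can be derived from at most $|E|$ integral constraints with multipliers at most $1$. Thus, for fixed $r$, the polytope $\SEP^{(r)}(n)$ has a description with polynomially bounded integer coefficients. The equivalence of optimization and separation~\cite[Theorem~6.4.9]{GLS} gives the second claim.
\end{proof}

Theorem~\ref{thm:gap} is sharp in two respects. First, unless $\PP=\NP$, the violation $1-1/r$ cannot be raised to $1$, since the algorithm of~\cite{CFL} would then distinguish the two cases. By Lemma~\ref{lem:half} below, this also rules out half-integral instances. Second, unless $\NP=\coNP$, case (ii) cannot be replaced by $x^*\in\STSP(n)$, since a convex combination of at most $|E|+1$ tours would certify every negative instance.

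\section{Proof details}\label{sec:proof}

We often view a handle $H$ as a coloring $h:V\to\{0,1\}$, with color $1$ on $H$. An edge is \emph{cut} if its ends have different colors.

\subsection{Structure of violated inequalities}

For a comb $C$, the \emph{halves} of $T_j$ are $T_j\cap H$ and $T_j\setminus H$, and its \emph{semicut} $M_j$ is the set of edges between them. Let $F=\delta(H)\setminus\bigcup_jM_j$, and define
\begin{equation}\label{eq:rho}
 \rho_x(C)=x(F)+\sum_{j=1}^s\bigl|x(M_j)-1\bigr|\ \ge\ \bigl|x(\delta(H))-s\bigr|\qquad(x\ge0).
\end{equation}

\begin{lemma}\label{lem:rho}
Consider a bipartition or star inequality, and let $C_i$ be the comb formed by $H_i$ and the teeth it splits. At every $x\in\SEP(n)$, the slack of~\eqref{eq:multi} is at least $\sum_i\alpha_i(\rho_x(C_i)-1)$.
\end{lemma}

\begin{proof}
Suppose a tooth $T$ is partitioned into $q+1$ nonempty parts, and let $Z$ be the set of edges between different parts. Adding the subtour constraints of the parts gives
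\begin{equation}\label{eq:partition}
 e_x(T)\ge q-x(Z).
\end{equation}
When $H_i$ splits $T_j$, let $m_{ij}$ be the weight of the corresponding semicut. Let $I_j$ be the set of those $i$ with $m_{ij}<1$. We claim that
\begin{equation}\label{eq:tooth}
 \beta_je_x(T_j)\ge\sum_{i\in I_j}\alpha_i(1-m_{ij}).
\end{equation}

For a bipartition inequality, divide $T_j$ into the sets $T_j\cap H_i$ with $i\in I_j$ and a remainder. If the remainder is nonempty, then $q=|I_j|$ and $x(Z)\le\sum_{i\in I_j}m_{ij}$. The claim follows from~\eqref{eq:partition} and $\beta_j\ge1$. If the remainder is empty, then $q=d_j-1$ and $x(Z)=\frac12\sum_{i\in I_j}m_{ij}$. Multiplying~\eqref{eq:partition} by $\beta_j=d_j/(d_j-1)\le2$ gives the claim.

For a star inequality, choose one representative $i\in I_j$ for each distinct intersection $T_j\cap H_i$. If there are $q$ representatives, their intersections form a chain that divides $T_j$ into $q+1$ nonempty parts. Every edge between parts lies in the semicut of some representative. Hence $e_x(T_j)$ is at least the sum of $1-m_{ij}$ over the representatives. Each of them stands for handles of total weight at most $\beta_j$, so~\eqref{eq:tooth} holds.

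With $F_i$ denoting the set $F$ of $C_i$, the slack of~\eqref{eq:multi} equals
\[
 \sum_i\alpha_i\Bigl(x(F_i)+\sum_{j:\,H_i\text{ splits }T_j}(m_{ij}-1)-1\Bigr)+2\sum_j\beta_je_x(T_j).
\]
Apply~\eqref{eq:tooth} and the identity $(m-1)+2\max\{1-m,0\}=|m-1|$.
\end{proof}

The next lemma is from~\cite[Section~3.1]{FD}.

\begin{lemma}\label{lem:half}
If a half-integral point $x\in\SEP(n)$ violates a comb $C$, then $\sigma_x(C)=-1$ and $x(F)=0$. Every tooth and both of its halves are tight, and every semicut has weight one.
\end{lemma}

\begin{proof}
If $T_j$ has halves $A_j,B_j$, then $e_x(T_j)=e_x(A_j)+e_x(B_j)+1-x(M_j)$. Therefore
\[
 \sigma_x(C)+1=x(F)+\sum_j\bigl(e_x(A_j)+e_x(B_j)+e_x(T_j)\bigr).
\]
Every cut weight $2|S|-2x(E(S))$ is an integer, so the left side is an integer less than $1$. All terms on the right are nonnegative, and so they vanish.
\end{proof}

\subsection{An eight-vertex switch encoding a parity relation}

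A \emph{switch} with parameter $y\in[0,1]$ has vertices $a_1,\dots,a_4,b_1,\dots,b_4$ and is the combination $yP^1+(1-y)P^0$ of the two paths
\[
 P^1=a_1b_1b_2a_2a_3b_3b_4a_4,\qquad P^0=b_1a_1a_2b_2b_4a_4a_3b_3 .
\]
Thus the four \emph{rungs} $a_ib_i$ have weight $1$, the edges $b_1b_2,a_2a_3,b_3b_4$ have weight $y$, and the edges $a_1a_2,b_2b_4,a_3a_4$ have weight $1-y$. The two \emph{squares} $\{a_1,b_1,a_2,b_2\}$ and $\{a_3,b_3,a_4,b_4\}$ each contain total weight $3$. Once the degree equations hold, all rungs and squares are therefore tight.

\begin{lemma}\label{lem:switch}
Every coloring of $a_1,a_4,b_1,b_3$ with $h(a_1)+h(a_4)\equiv h(b_1)+h(b_3)\pmod 2$ extends to the switch so that its cut edges are exactly those in the semicuts of pairwise disjoint teeth. Each tooth is a rung or a square, is split evenly, and has a semicut of weight one.
\end{lemma}

\begin{proof}
By exchanging the colors, assume $h(a_1)=0$. The four cases are as follows.
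\begin{center}
\begin{tabular}{cll}
\toprule
$(h(a_4),h(b_1),h(b_3))$ & Vertices of color $1$ & Teeth\\
\midrule
$(0,0,0)$ & none & none\\
$(0,1,1)$ & $b_1,b_2,b_3,b_4$ & the four rungs\\
$(1,0,1)$ & all except $a_1,b_1$ & $\{a_1,b_1,a_2,b_2\}$\\
$(1,1,0)$ & $b_1,b_2,a_4,b_4$ & $\{a_1,b_1\}$, $\{a_2,b_2\}$, $\{a_3,b_3,a_4,b_4\}$\\
\bottomrule
\end{tabular}
\end{center}
The semicut of each square used consists of one edge of weight $y$ and one of weight $1-y$.
\end{proof}

The ladder of~\cite{FD} realizes only six of the eight colorings of even parity, and their hardness proof exploits the two missing ones. The switch realizes all eight, so any sum of parity equations can be represented with disjoint teeth.

\subsection{From a linear code to a weighted graph}

\subsubsection{The parity system}\label{sec:system}

We use the following theorem of Cheng and Wan~\cite{CW}; see also Austrin and Khot~\cite{AK}. For every constant $\Gamma\ge1$, given a generator matrix $G$ of a binary linear code of minimum distance $d$ and an integer $k\ge1$, it is NP-hard under deterministic many-one reductions to distinguish $d\le k$ from $d>\Gamma k$. Set
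\[
 K=3096,\qquad Q=K(K-1),\qquad \Gamma=r^2Q,\qquad \varepsilon=\frac1{rk}.
\]
We may assume that $G$ has independent rows, no zero column, and $N_0\ge\max\{k,2\}$ columns.

Let $A$ be the block diagonal matrix with $N_0$ copies of $G$. It has $N=N_0^2$ columns and independent rows, and its row space has minimum distance $d$. Let $f^0$ be the concatenation of the $N_0$ columns of $G$. If $d\le k$, then
\begin{equation}\label{eq:light}
 \text{some vector $u^0$ over $\F$ has $u^0\cdot f^0=1$ and $|u^0A|\le k$,}
\end{equation}
where $|\cdot|$ is Hamming weight. Indeed, take a codeword of weight $d$ whose $i$th coordinate is $1$, and generate it in the $i$th block.

Next, we break each equation of $Az=f^0$ into short equations. For each row $j$ and each $1\le i<N$, introduce a \emph{bundle} of $512$ new variables, and let $\tau_{j,i}$ be their sum. Put $\tau_{j,0}=\tau_{j,N}=0$. Replace row $j$ by the $N$ equations
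\begin{equation}\label{eq:chain}
 A_{ji}z_i+\tau_{j,i-1}+\tau_{j,i}=f_{j,i}\qquad(1\le i\le N)
\end{equation}
over $\F$, where $f_{j,1}=f^0_j$ and $f_{j,i}=0$ for $i>1$. Their sum is the original equation. Write the resulting system as $By=f$, where $y=(z,t)$ has $M$ coordinates and $t$ lists the bundle variables. Every variable occurs in some equation, and every equation has at most $1025$ variables.

\subsubsection{The weighted graph}

For $y\in[0,1]^M$, we define edge weights $\Psi(y)$ on a vertex set that does not depend on $y$. There is one \emph{station} for every variable $v$ and one for every equation $g$. Each station has two \emph{terminals}: an entry ($v^-$ or $g^-$) and an exit ($v^+$ or $g^+$). Arrange the stations cyclically, and join each exit to the next entry by a unit \emph{ring edge}. For every occurrence of a variable $v$ in an equation $g$, add a switch with parameter $y_v$.

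\emph{Variables.} Give the \emph{direct edge} $v^-v^+$ weight $y_v$. List the switches of $v$ in any order. Give weight $1-y_v$ to the edges from $v^-$ to $b_1$ of the first switch, from $b_3$ of each switch to $b_1$ of the next, and from $b_3$ of the last switch to $v^+$.

\emph{Equations.} For each $g$, add two \emph{clusters} $W_g,W'_g$ of $K$ vertices each, and $3-f_g$ disjoint unit edges on new vertices, called \emph{bridges}. To \emph{attach} a vertex to a cluster with weight $\lambda$ means to join it to every vertex of the cluster with weight $\lambda/K$.
\begin{itemize}
\item Attach $g^-$ to $W_g$ and $g^+$ to $W'_g$, with weight $1$.
\item Attach one end of each bridge to $W_g$ and the other to $W'_g$, with weight $1$.
\item For the switch of each variable $v$ in $g$, attach $a_1$ to $W_g$ and $a_4$ to $W'_g$, with weight $y_v$.
\item Give every edge inside $W_g$ or inside $W'_g$ weight $(2K-1-\ell_g(y))/Q$, where
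\[
 \ell_g(y)=3-f_g+\sum_{v\text{ in }g}y_v .
\]
\end{itemize}
All other edges have weight zero. The degree equations hold, the map $\Psi$ is affine, and all its coefficients are multiples of $1/Q$. The graph has polynomial size, and its support degree is bounded by an absolute constant. The output of the reduction is
\begin{equation}\label{eq:xstar}
 x^*=\Psi(\mu),\qquad\text{where $\mu$ equals $\varepsilon$ on the variables $z$ and $\tfrac12$ on the variables $t$.}
\end{equation}
Its coordinates are multiples of $1/(2Qrk)$, and $k\le n$.

\subsubsection{Random realizations}

\begin{lemma}\label{lem:real}
For every $y\in\{0,1\}^M$, there is a random point $X(y)\in\SEP(n)$ with mean $\Psi(y)$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $By=f$, then $X(y)$ is a tour.
\item The point $X(y)$ arises from a fixed point by permuting each cluster uniformly at random. All its fractional edges lie inside clusters. At least $2K/3$ vertices of each cluster are \emph{interior}, meaning that they are joined by unit edges to two vertices of the same cluster.
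\item Suppose $H$ splits no cluster. Put $u_g=1$ if $W_g$ and $W'_g$ have different colors, and $u_g=0$ otherwise. Then $X(y)(\delta(H))=\Psi(y)(\delta(H))$, and this number is an integer congruent to $u\cdot(By+f)$ modulo $2$.
\end{enumerate}
In particular, $\Psi([0,1]^M)\subseteq\SEP(n)$, and $\Psi(y)\in\STSP(n)$ for every solution $y$ of $By=f$.
\end{lemma}

\begin{proof}
Edges with no end in a cluster keep their weights from $\Psi(y)$, which are $0$ or $1$. The station of $v$ then consists of its direct edge if $y_v=1$, and of a path through all its switches if $y_v=0$. The \emph{links} of $g$ are its bridges and the paths $P^1$ of its switches with $y_v=1$. We count them as part of the station of $g$, so the stations partition $V$. The number of links is $\ell=\ell_g(y)$. It satisfies $2\le\ell\le1028$, and it is odd exactly when $y$ satisfies $g$. Below, each end of a link is joined only to the cluster to which it is attached.

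If $\ell$ is odd, take a unit path from $g^-$ to $g^+$ that goes back and forth between $W_g$ and $W'_g$ along the links and visits all vertices of both clusters.

If $\ell$ is even, place triangles of half edges on $w_1,w_2,w_3\in W_g$ and on $w'_1,w'_2,w'_3\in W'_g$. Add a unit path from $w_2$ to $w'_2$ through one link. Add another from $w_3$ to $w'_3$ through the other $\ell-1$ links, with one cluster vertex between consecutive links. Finally, add unit paths from $g^-$ to $w_1$ and from $w'_1$ to $g^+$ through all unused vertices of $W_g$ and $W'_g$, respectively.

The degree equations hold. If we add an extra unit edge between the terminals of a station, the station becomes a cycle or a pair of triangles of half edges joined by three disjoint unit paths. In both cases all its nontrivial cuts have weight at least $2$. Without the extra edge, a nontrivial cut of a station thus has weight at least $1$, and at least $2$ if it does not separate the terminals. A cut of the whole graph that separates some two terminals does so at two places around the ring, each contributing at least $1$. Any other nontrivial cut splits a station without separating its terminals. Hence the point lies in $\SEP(n)$, and it is integral when $By=f$.

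Now permute the clusters independently and uniformly. By symmetry, the mean agrees with $\Psi(y)$ on edges leaving clusters. It is constant on the edges inside each cluster, where its value is determined by the degree equations. So the mean is $\Psi(y)$. A vertex of a cluster that is not interior lies in a triangle or has a neighbor outside the cluster. There are at most $3+(\ell+1)\le1032=K/3$ such vertices. This proves (a) and (b).

In (c), the permutations do not change the cut weight, so it equals its mean. Contract each cluster to a vertex. All weights become integers, $W_g$ and $W'_g$ have degree $\ell_g(y)+1$, and all other degrees are $2$. The vertices of odd degree are therefore the clusters of the violated equations. The weight of $\delta(H)$ has the parity of the number of these vertices in $H$, which is $u\cdot(By+f)$ modulo $2$. The final assertion follows by convexity.
\end{proof}

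\subsection{Correctness of the reduction}

\subsubsection{Light codewords give violated combs}

\begin{lemma}\label{lem:yes}
If $d\le k$, then $x^*$ satisfies case (i) of Theorem~\ref{thm:gap}.
\end{lemma}

\begin{proof}
Take $u^0$ from~\eqref{eq:light}, and put $u_g=u^0_j$ for each equation $g$ obtained from row $j$. Then $u\cdot f=1$. The vector $c=uB$ vanishes on the bundle variables and equals $u^0A$ on the variables $z$.

Give color $u_g$ to $W_g$ and all vertices attached to it. Give color $0$ to $W'_g$ and all vertices attached to it. For each variable $v$, give $v^-$ color $0$ and go through the switches of $v$ in order. In the switch belonging to $g$, give $b_1$ the color of the preceding vertex, which is $v^-$ or the previous $b_3$, and set $h(b_3)\equiv h(b_1)+u_g$. Give $v^+$ the color of the last $b_3$, which is $c_v$. Extend the coloring to every switch by Lemma~\ref{lem:switch}.

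As teeth, take those supplied by Lemma~\ref{lem:switch}, the cut bridges and the cut ring edges. They are pairwise disjoint, tight and evenly split, and their semicuts have weight one. Let $s$ be their number. The only other cut edges of the construction are the direct edges of the variables with $c_v=1$. Hence, for every $y\in[0,1]^M$,
\[
 \Psi(y)(\delta(H))=s+\sum_{v:\,c_v=1}y_v .
\]
Lemma~\ref{lem:real}(c) at $y=0$ gives $s\equiv u\cdot f=1\pmod2$. Some equation has $u_g=1$ and contributes at least two bridges, so $s\ge3$. We have constructed a comb, and its slack at $x^*$ is $\varepsilon|c|-1\le1/r-1$.
\end{proof}

\subsubsection{Excluding inequalities of bounded rank}

\begin{lemma}\label{lem:rank}
If $d>\Gamma k$, then $x^*\in\SEP^{(r)}(n)$.
\end{lemma}

\begin{proof}
For $z\in[0,1]^N$, let $\varphi(z)=\Psi(z,\frac12\mathbf 1)$. We first record two facts about the solutions of $Az=f^0$, which exist because $A$ has independent rows.

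First, $\varphi(z)\in\STSP(n)$ for every solution $z$. The equations~\eqref{eq:chain} prescribe only the parity of each bundle. Choose each bundle uniformly among the vectors of the prescribed parity. Then $(z,t)$ solves $By=f$ and $t$ has mean $\frac12\mathbf 1$, so Lemma~\ref{lem:real} applies.

Second, if $J$ is a set of fewer than $d$ coordinates, the solutions project onto all of $\{0,1\}^J$. Otherwise some nonzero linear form supported on $J$ would be constant on the solutions. That form would lie in the row space of $A$ and have weight less than $d$.

Put $\eta=Q/d$ and $Z_i=[i\eta,1-i\eta]^N$. Since $d>r^2Qk$, we have $r\eta<\varepsilon\le\frac12$, so $\varepsilon\mathbf 1\in Z_r$. It suffices to prove $\varphi(Z_i)\subseteq\SEP^{(i)}(n)$ for $0\le i\le r$. The case $i=0$ is part of Lemma~\ref{lem:real}.

Assume the inclusion for some $i<r$. Let $a$ be integral, and let $a\cdot x\ge\gamma$ be valid for $\SEP^{(i)}(n)$. Write $a\cdot\varphi(z)=\pi_0+\pi\cdot z$, where all entries of $\pi$ are multiples of $1/Q$. We show that $a\cdot\varphi(z)\ge\lceil\gamma\rceil$ on $Z_{i+1}$.

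Suppose $\pi$ has fewer than $d$ nonzero entries. The rounded inequality is valid for $\STSP(n)$, so by the first fact it holds at $\varphi(z)$ for every solution $z$. By the second fact it holds for every $z\in\{0,1\}^N$, and hence on the whole cube.

Otherwise $\|\pi\|_1\ge d/Q$. For $z\in Z_{i+1}$, the point $z'=z-\eta\operatorname{sign}(\pi)$ lies in $Z_i$. Thus
\[
 a\cdot\varphi(z)=a\cdot\varphi(z')+\eta\|\pi\|_1\ge\gamma+1\ge\lceil\gamma\rceil. \qedhere
\]
\end{proof}

\subsubsection{Excluding inequalities with many handles}

Choose $y\in\{0,1\}^M$ with independent coordinates and mean $\mu$, and then draw $X=X(y)$. By Lemma~\ref{lem:real}, we always have $X\in\SEP(n)$, and $\Ex X=x^*$.

\begin{lemma}\label{lem:average}
If $d>\Gamma k$, then $\Ex\,\rho_X(C)\ge1$ for every comb $C$.
\end{lemma}

\begin{proof}
Let $C$ have handle $H$ and $s$ teeth. In each cluster, call the vertices of the less frequent color \emph{minority} vertices, breaking ties arbitrarily.

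\emph{Case 1: there are at least two minority vertices in total.} Call a minority vertex \emph{isolated} if it is interior in $X$ and both its neighbors are majority vertices. Each isolated vertex has two cut unit edges, and no two isolated vertices share an edge.

We claim that $\rho_X(C)$ is at least the number of isolated vertices. An isolated vertex outside all teeth contributes $2$ to $X(F)$. If $T_j$ contains $\nu\ge1$ isolated vertices, each of their $2\nu$ edges lies in $F$ or in $M_j$. Their contribution to $X(F)$, together with the term $|X(M_j)-1|$, is then at least $2\nu-1\ge\nu$. This proves the claim.

By Lemma~\ref{lem:real}(b), a cluster with $a\le K/2$ minority vertices contains in expectation at least
\[
 \frac23\,a\,\theta(a)\quad\text{isolated vertices, where}\quad\theta(a)=\frac{(K-a)(K-a-1)}{(K-1)(K-2)} .
\]
We have $\theta(1)=1$, $\theta(a)\ge\frac34$ for $2\le a\le5$, and $\theta(a)\ge\frac14$ for $a\le K/2$. The bound is therefore $\frac23$ if $a=1$, and at least $1$ if $a\ge2$. Summing over the clusters settles this case.

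\emph{Case 2: there is at most one minority vertex.} Let $H'$ be obtained by recoloring this vertex if it exists, and let $H'=H$ otherwise. Then $H'$ splits no cluster. Put $S=X(\delta(H'))$. We have
\begin{equation}\label{eq:recolor}
 X(\delta(H))-S\in\{-2,0,2\}.
\end{equation}
Indeed, the difference for a minority vertex is $2-2\lambda$, where $\lambda$ is the weight of its edges to vertices of its own original color. These edges leave its cluster, so $\lambda\in\{0,1,2\}$.

Let $u$ be the vector associated with $H'$ in Lemma~\ref{lem:real}(c). If $u=0$, then $S$ is even, and so is $X(\delta(H))$. Since $s$ is odd,~\eqref{eq:rho} gives $\rho_X(C)\ge1$ always.

Suppose $u\ne0$, and let $c=uB$. Then
\begin{equation}\label{eq:heavy}
 \sum_{v:\,c_v=1}2\mu_v\ge512 .
\end{equation}
To see this, suppose first that $u$ is not constant on the equations~\eqref{eq:chain} of some row. It then differs on two consecutive equations, and $c$ equals $1$ on the entire bundle they share. Otherwise $c$ restricts on $z$ to a nonzero vector in the row space of $A$, and the sum is at least $2\varepsilon d>2rQ$.

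By Lemma~\ref{lem:real}(c), $S=\pi_0+\sum_v\pi_vy_v$ with integer coefficients, and $\pi_v\equiv c_v\pmod2$. In particular, $\pi_v\ne0$ whenever $c_v=1$. Write $y_v=\xi_v\zeta_v$ with all factors independent, where $\xi_v$ is a bit of mean $2\mu_v$ and $\zeta_v$ is a fair bit. Let $\kappa$ count the variables with $c_v=\xi_v=1$. Its mean is at least $512$ by~\eqref{eq:heavy}, and its variance is at most its mean. Chebyshev's inequality gives $\Pr[\kappa<256]\le1/128$.

By the Littlewood--Offord lemma of Erd\H os~\cite{Erdos}, a linear form with $\kappa$ nonzero coefficients in independent fair bits takes any given value with probability at most $\binom{\kappa}{\lfloor\kappa/2\rfloor}2^{-\kappa}\le\kappa^{-1/2}$. Conditioning on $\xi$, we obtain
\[
 \Pr\bigl[|S-s|\le3\bigr]\le\frac1{128}+\frac7{16}<\frac12 .
\]
When $|S-s|\ge4$, Eqs.~\eqref{eq:rho} and~\eqref{eq:recolor} give $\rho_X(C)\ge2$. Hence $\Ex\,\rho_X(C)\ge1$.
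\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The point $x^*$ of~\eqref{eq:xstar} is computable in polynomial time, lies in $\SEP(n)$ by Lemma~\ref{lem:real}, and has the stated denominator and support degree. If $d\le k$, Lemma~\ref{lem:yes} gives case (i).

If $d>\Gamma k$, Lemma~\ref{lem:rank} gives $x^*\in\SEP^{(r)}(n)$. The slack of a bipartition or star inequality is affine, so its value at $x^*$ equals its expected value at $X$. By Lemmas~\ref{lem:rho} and~\ref{lem:average}, this is at least $\sum_i\alpha_i(\Ex\,\rho_X(C_i)-1)\ge0$. Thus case (ii) holds.
\end{proof}

\subsection{Extreme points}\label{sec:extreme}

\subsubsection{The capsule and its tight sets}

A \emph{capsule} has $25$ vertices: a center $o$, vertices $p_i,q_i$ for $1\le i\le4$, and a \emph{rim} $0,1,\dots,15$. Its half edges are $op_i$, $p_iq_i$ and the rim edges $\{j,j+1\}$, taken modulo $16$. Each \emph{port} $q_i$ also has one external half edge. With $(j_1,j_2,j_3,j_4)=(6,9,11,14)$, the unit edges are
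\[
 \text{the \emph{chords} }\{0,4\},\ \{1,5\},\ \{2,8\},\ \{3,13\}
 \quad\text{and the \emph{spokes} }\{p_i,j_i\},\ \{q_i,j_i+1\}.
\]
Every vertex has weighted degree two. The \emph{squares} of the capsule are the five disjoint sets
\[
 D_0=\{0,1,4,5\},\qquad D_i=\{p_i,q_i,j_i,j_i+1\}\quad(1\le i\le4).
\]
In the \emph{rooted capsule}, all four external edges end at one new vertex, the root.

\begin{lemma}\label{lem:capsule}
Every nontrivial cut of the rooted capsule has weight at least $2$. Equality holds exactly when one side is a single vertex, a unit edge or a square.
\end{lemma}

\begin{proof}
The listed sets have cut weight $2$. Let $R$ be a nonempty proper set with cut weight at most $2$. The half edges form two connected Eulerian graphs: the rim, and the union $\Theta$ of four internally disjoint paths from $o$ to the root. Each of them contributes a positive integer to the cut if it is split. At least one is split, since otherwise all eight spokes are cut. We complement $R$ when convenient.

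\emph{Only $\Theta$ is split.} Assume $R\subseteq\Theta$. Every $p_i$ or $q_i$ in $R$ contributes a spoke, so $R$ contains at most one of them. If it contains none, it is $\{o\}$ or the root alone, because these two together have cut weight $4$. If it contains one, only two half edges are cut. This forces $o$ and the root out of $R$, so $R$ is a singleton.

\emph{Only the rim is split.} Assume $R$ lies in the rim. It is either one arc left by at most one unit edge, or two arcs left by none.

Suppose $R$ is one arc with at least two vertices. It must contain both ends of a chord, and it contains no pair $\{j_i,j_i+1\}$. The only possibility is that it lies in the arc $15,0,1,\dots,6$ and contains $\{0,4\}$ or $\{1,5\}$. It then contains $2$ and $3$, whose chords both leave it, a contradiction.

If $R$ consists of two arcs, it is a union of chords. Each of $8$ and $13$, if present, forms an arc by itself. If $8\in R$, then $2\in R$ and $3\notin R$, so the other arc lies in $\{0,1,2\}$ and $R=\{2,8\}$. Similarly, $13\in R$ gives $R=\{3,13\}$. Otherwise $R$ is $\{0,4\}$, $\{1,5\}$ or $D_0$.

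\emph{Both are split.} Each contributes exactly two half edges, and no unit edge is cut. We may assume that $o$ and the root lie outside $R$, so that $R\cap\Theta\subseteq\{p_i,q_i\}$ for one index $i$. The rest of $R$ is an arc that no chord leaves and that meets only one pair $\{j_i,j_i+1\}$. Suppose this arc contains a chord. Then it contains $2$ or $8$, and hence both. It therefore contains $3$ or $13$, and hence both. But an arc containing $2,3,8,13$ meets at least two of the pairs. So the arc contains no end of a chord, and $R$ is a spoke or $D_i$.
\end{proof}

\subsubsection{Replacing vertices by capsules}

Let $x\in\SEP(n)$ be half-integral. Regard each unit edge as two parallel half edges, so that four half edges meet at each vertex. Replace every vertex by a capsule, assigning its four half edges to distinct ports. Call the resulting half-integral vector $x'$, and its vertex set $V'$.

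The cut weight of a union of capsules is a cut weight of $x$, and that of a subset of one capsule is a cut weight of the rooted capsule. By Lemma~\ref{lem:capsule}, every tight proper subset of a capsule has at most four vertices. In particular, no capsule can be partitioned into two tight sets.

\begin{lemma}\label{lem:tight}
The point $x'$ is an extreme point of $\SEP(25n)$, and the unique optimum over this polytope for edge costs in $\{1,2,3,4\}$ computable in polynomial time. If a tight set $R$ splits a capsule $S$, then $R\subseteq S$ or $V'\setminus R\subseteq S$.
\end{lemma}

\begin{proof}
We show $x'(\delta(R))\ge2$ for nonempty proper $R$ by induction on the number of capsules split by $R$. This is clear if $R$ is a union of capsules, or if $R$ or its complement lies in a capsule. Otherwise let $R$ split $S$. Posimodularity of cuts gives
\[
 x'(\delta(R))+2\ \ge\ x'(\delta(R\setminus S))+x'(\delta(S\setminus R))\ \ge\ 2+2,
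\]
because $R\setminus S$ is nonempty and splits fewer capsules. If such an $R$ were tight, then $S\setminus R$ would be tight. The same argument for $V'\setminus R$ would make $S\cap R$ tight, which is impossible. This proves feasibility and the last assertion.

Consider the following constraints, all tight at $x'$: nonnegativity of edges outside the support, and the subtour constraints of all unit edges and squares. Let $x'+w\in\SEP(25n)$ also satisfy them with equality. Then $w$ vanishes except on half edges. In each capsule, the degree equations on the rim give $w_{j,j+1}=(-1)^j\omega$ for some $\omega$. The square $D_0$ gives $w_{0,1}+w_{4,5}=2\omega=0$. The square $D_i$ then gives $w_{p_iq_i}=0$. The degree equations at $p_i$ and $q_i$ make $w$ vanish on $op_i$ and on the external edge. Hence $w=0$.

It follows that $x'$ is the unique minimizer of the sum of the slacks of these constraints, and so is an extreme point. This sum has coefficients in $\{-2,-1,0,1\}$, since the squares are disjoint. Adding $3$ to every coefficient changes the objective by a constant on $\SEP(25n)$.
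\end{proof}

\begin{lemma}\label{lem:equiv}
The point $x'$ violates a comb inequality if and only if $x$ does.
\end{lemma}

\begin{proof}
Replacing vertices by capsules turns a comb for $x$ into a comb for $x'$ with the same slack. Conversely, take a comb violated by $x'$. By Lemma~\ref{lem:half}, its teeth and their halves are tight, and every cut edge of positive weight lies in a semicut.

A tooth contained in a capsule cannot be the whole capsule. So it is a unit edge, or a square whose halves are its two unit edges. Call such teeth \emph{small} and the others \emph{large}.

We claim that both halves of a large tooth $T=A\cup B$ are unions of capsules. No half, say $A$, can have its complement properly contained in a capsule. That complement is tight and contains $B$ and two other teeth, so it has at least five vertices. By Lemma~\ref{lem:tight}, a half that splits a capsule is therefore contained in it. Suppose $A$ is a proper subset of a capsule $S$. Since $T$ is large, $B\not\subseteq S$. Thus $B$ does not split $S$, and so $B\cap S=\varnothing$. Now $T$ splits $S$, and Lemma~\ref{lem:tight} gives $V'\setminus T=S\setminus A$. This partitions $S$ into the tight sets $A$ and $S\setminus A$, a contradiction.

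A capsule inside a large tooth is thus monochromatic. In any other capsule, an internal half edge can be cut only within a square tooth. The rim edges on the path $1,2,3,4$ lie in no square, so $h(1)=h(4)$. This rules out the tooth $D_0$, whose halves would be $\{0,4\}$ and $\{1,5\}$. The edges $op_i$ lie in no square, so $h(p_i)=h(o)$. If $D_i$ is a tooth, then $h(j_i)=h(o)\ne h(j_i+1)$. Thus every color change along the rim, in increasing order, goes from $h(o)$ to the other color. On a cycle this is possible only if there is no change. Hence no square is a tooth, the rim is monochromatic, and all four ports have the color of $o$. The capsule contains either no small tooth or exactly its eight spokes.

The number $s_0$ of large teeth is consequently odd. Shrink each capsule to a vertex with the color of its ports. We obtain a handle $H_0$ for $x$ and $s_0$ disjoint tight teeth, whose semicuts contain all positive edges of $\delta(H_0)$. Thus $x(\delta(H_0))=s_0$. The set $H_0$ is nonempty and proper because it splits a tooth, so $s_0\ge2$, and hence $s_0\ge3$. This is a comb with slack $s_0+2s_0-3s_0-1=-1$.
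\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
A violated comb is a certificate checkable in polynomial time. For hardness, apply the construction to the half-integral points with nonplanar support from~\cite[Theorem~1]{FD}. The support graph of $x'$ has maximum degree four. It is nonplanar because it has the support graph of $x$ as a minor. Lemmas~\ref{lem:tight} and~\ref{lem:equiv} give the remaining assertions.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The hardness of comb separation cannot be avoided by passing to domino-parity, clique-tree, bipartition, path or star inequalities, or to any fixed number of rounds of Chv\'atal--Gomory cuts. For combs themselves, it cannot be avoided by considering only unique optimal solutions of the subtour relaxation.

Some questions remain open. The two theorems use different instances, and we do not prove hardness of the larger families at extreme points. This cannot hold for the family of all Chv\'atal--Gomory cuts, since every fractional extreme point violates one, but it may hold for domino-parity or clique-tree inequalities. The support degree in Theorem~\ref{thm:gap} is a large constant, and it would be interesting to reduce it to four. Finally, our results do not determine the complexity of exact comb separation on planar support graphs at points that are not half-integral.

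\begin{thebibliography}{99}
\small
\bibitem{AK} P. Austrin, S. Khot. A simple deterministic reduction for the gap minimum distance of code problem. \emph{IEEE Trans. Inf. Theory} 60 (2014). arXiv:1010.1481.
\bibitem{BC} S. C. Boyd, W. H. Cunningham. Small travelling salesman polytopes. \emph{Math. Oper. Res.} 16 (1991), 259--271.
\bibitem{CF} A. Caprara, M. Fischetti. $\{0,\frac12\}$-Chv\'atal--Gomory cuts. \emph{Math. Program.} 74 (1996), 221--235.
\bibitem{CFL} A. Caprara, M. Fischetti, A. N. Letchford. On the separation of maximally violated mod-$k$ cuts. \emph{Math. Program.} 87 (2000), 37--56.
\bibitem{Carr} R. Carr. Separating clique trees and bipartition inequalities having a fixed number of handles and teeth in polynomial time. \emph{Math. Oper. Res.} 22 (1997), 257--265.
\bibitem{CW} Q. Cheng, D. Wan. A deterministic reduction for the gap minimum distance problem. \emph{IEEE Trans. Inf. Theory} 58 (2012), 6935--6941.
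\bibitem{CCH} V. Chv\'atal, W. Cook, M. Hartmann. On cutting-plane proofs in combinatorial optimization. \emph{Linear Algebra Appl.} 114/115 (1989), 455--499.
\bibitem{CEG} W. J. Cook, D. G. Espinoza, M. Goycoolea. Generalized domino-parity inequalities for the symmetric traveling salesman problem. \emph{Math. Oper. Res.} 35 (2010), 479--493.
\bibitem{CFN} G. Cornu\'ejols, J. Fonlupt, D. Naddef. The traveling salesman problem on a graph and some related integer polyhedra. \emph{Math. Program.} 33 (1985), 1--27.
\bibitem{Eisenbrand} F. Eisenbrand. On the membership problem for the elementary closure of a polyhedron. \emph{Combinatorica} 19 (1999), 297--300.
\bibitem{Erdos} P. Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.
\bibitem{FD} Y. Finet, V. Drouin-Touchette. Separating comb inequalities is NP-hard. arXiv:2610.09065 (2026).
\bibitem{FLL} L. K. Fleischer, A. N. Letchford, A. Lodi. Polynomial-time separation of a superclass of simple comb inequalities. \emph{Math. Oper. Res.} 31 (2006), 696--713.
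\bibitem{Fleischmann} B. Fleischmann. A new class of cutting planes for the symmetric travelling salesman problem. \emph{Math. Program.} 40 (1988), 225--246.
\bibitem{GJT} M. R. Garey, D. S. Johnson, R. E. Tarjan. The planar Hamiltonian circuit problem is NP-complete. \emph{SIAM J. Comput.} 5 (1976), 704--714.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}, 2nd ed. Springer, 1993.
\bibitem{GP} M. Gr\"otschel, M. W. Padberg. On the symmetric travelling salesman problem I: Inequalities. \emph{Math. Program.} 16 (1979), 265--280.
\bibitem{GPu} M. Gr\"otschel, W. R. Pulleyblank. Clique tree inequalities and the symmetric travelling salesman problem. \emph{Math. Oper. Res.} 11 (1986), 537--569.
\bibitem{Letchford} A. N. Letchford. Separating a superclass of comb inequalities in planar graphs. \emph{Math. Oper. Res.} 25 (2000), 443--454.
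\bibitem{NR} D. Naddef, G. Rinaldi. The crown inequalities for the symmetric traveling salesman polytope. \emph{Math. Oper. Res.} 17 (1992), 308--326.
\end{thebibliography}
\end{document}
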